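\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vp}{\varphi}

\title{The Distribution of the Diagonal Distance\\ of a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagonal distance $f(G)$ of a graph $G$ is the least value, over non-empty vertex sets $A$, of $|A|$ plus the number of vertices outside $A$ with an odd number of neighbors in $A$. Bohman, Dudek, Frieze and Pikhurko showed that $f(G_{n,p})=\lambda_0n+\tilde O(n^{1/2})$ for $p$ between $\lambda_0\approx0.189$ and $p_0\approx0.894$. We determine the distribution of $f(G_{n,p})$ inside this interval up to an exponentially small error. It is a discrete Gumbel law with bounded fluctuations, and it does not depend on $p$. We extend the description to all $p=p(n)$, including both transition windows. We also show that an arbitrary graph, after $O(n\log n)$ random edge flips, has diagonal distance asymptotically stochastically dominated by that of $G_{n,1/2}$.
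\end{abstract}

\section{Introduction}
This paper is about a graph parameter that comes from quantum error correction. Put the sign $+1$ on every vertex of a graph $G$ with vertex set $V$, $|V|=n$. A vertex may act once, by reversing its own sign, the signs of its neighbors, or both. The \emph{diagonal distance} $f(G)$ is the least positive number of actions after which all signs can again be $+1$. Equivalently, $f(G)$ is the least \emph{weight}
$$w(A)=|A|+|\{v\in V\setminus A: |N(v)\cap A|\text{ is odd}\}|$$
of a non-empty set $A\subseteq V$. It is the minimum distance of the self-dual quantum code defined by $G$, and $f(G)-1$ is also known as the minimum degree up to local complementation~\cite{JMP}.

Let $f_i(G)$ be the least weight of an $i$-set. Thus $f\le\min(f_1,f_2)$ and $f_1=\delta(G)+1$. Let $H$ be the binary entropy function, let $\lambda_0=0.18928\ldots$ be the root of $H(\lambda)+\lambda\log_23=1$, and let $p_0=0.89415\ldots$ be the larger root of $2p(1-p)=\lambda_0$. The main theorem of Bohman, Dudek, Frieze and Pikhurko~\cite{BDFP} says that $G_{n,p}$ asymptotically almost surely (a.a.s.) satisfies $f=f_1$ for $p<\lambda_0$, $f=f_2$ for $p>p_0$, and
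\begin{equation}\label{eq:old}
|f-\lambda_0n|=\tilde O(n^{1/2})\qquad\text{for }\lambda_0\le p\le p_0 .
\end{equation}
We know of no later sharpening of \eqref{eq:old}. Here we replace it by the distribution of $f$. For integers $0\le k\le n$ put
$$\mu_k=2^{-n}\sum_{i=0}^k\binom ni3^i .$$

\begin{thm}\label{thm:1}
For every $\eps>0$ there is $c>0$ such that for all large $n$, all $p\in[\lambda_0+\eps,p_0-\eps]$ and all $k$,
$$\left|\Pr(f(G_{n,p})>k)-e^{-\mu_k}\right|\le e^{-cn}.$$
\end{thm}

Let $\beta=3(1-\lambda_0)/\lambda_0\approx12.85$ and
$$m_n=\lambda_0n+\tfrac12\log_\beta n+\log_\beta\left((1-1/\beta)\sqrt{2\pi\lambda_0(1-\lambda_0)}\right).$$
By Stirling's formula, $\mu_k=(1+o(1))\beta^{k-m_n}$ for $k=\lambda_0n+o(\sqrt n)$. So in the range of Theorem~\ref{thm:1},
$$\Pr(f(G_{n,p})>k)=\exp\left(-\beta^{k-m_n}\right)+o(1).$$
In particular $f(G_{n,p})-\lambda_0n-\frac12\log_\beta n$ is bounded in probability. This concentration is best possible, since no set of a bounded number of values contains $f(G_{n,p})$ a.a.s.

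The next theorem covers all $p$. Write $p(a)=(1-(1-2p)^a)/2$, so that $p(1)=p$ and $p(2)=2p(1-p)$. The weight of a given $a$-set in $G_{n,p}$ is distributed as $a+Bin(n-a,p(a))$. Let $\Phi$ be the standard normal distribution function, and let
$$\nu_i(k)=\binom ni\Pr\left(Bin(n-i,p(i))\le k-i\right),\qquad \sigma=\sqrt{\lambda_0(1-\lambda_0)/n}.$$

\begin{thm}\label{thm:2}
Let $p=p(n)\in[0,1]$ be arbitrary. Put $i=1$ if $p\le1/2$ and $i=2$ otherwise. Then $G_{n,p}$ satisfies, uniformly in $k$:
\begin{enumerate}[(i)]
\item $\Pr(f>k)=e^{-\mu_k}\Pr(\min(f_1,f_2)>k)+o(1)$;
\item $\Pr(f>k)=e^{-\mu_k-\nu_i(k)}+o(1)$, provided that $p$ is bounded away from $1$;
\item $\Pr(f=f_i)=1-\exp\left(-\binom ni\Phi\left(\frac{\lambda_0-p(i)}{\sigma}\right)\right)+o(1)$.
\end{enumerate}
\end{thm}

By (iii), the two transitions take place at $p(i)=\lambda_0+(1+o(1))\sigma\sqrt{2i\log n}$, in windows of width $\Theta((n\log n)^{-1/2})$. For $p\to1$ it gives $f=f_2$ a.a.s., a case stated in \cite{BDFP} with only an indication of proof. The proviso in (ii) cannot be dropped; see Remark~\ref{rem:one}.

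Our method also applies to perturbations of general graphs. Call a random graph \emph{$\tau$-random} if its edges appear independently, with possibly different probabilities in $[\tau,1-\tau]$. For example, one may take any graph and flip each pair with probability $\tau\le1/2$.

\begin{thm}\label{thm:3}
Let $G$ be a $\tau$-random graph of large order $n$.
\begin{enumerate}[(i)]
\item There are absolute constants $c,C>0$ such that if $\tau n\ge C\log n$, then $\Pr(f(G)>k)\le e^{-\mu_k}+e^{-c\tau n}$ for all $k$.
\item For every $\eps>0$ there are $c,C>0$, depending only on $\eps$, such that if $\tau n\ge C$, then $\Pr(f(G)>(\lambda_0+\eps)n)\le e^{-c\tau n^2}$.
\end{enumerate}
\end{thm}

Looi (see \cite{BDFP}) asked for estimates of the maximum $f(n)$ of $f(G)$ over graphs of order $n$. The upper bound $(0.382+o(1))n$ of \cite{BDFP} was lowered to $(3/8+o(1))n$ by Cattan\'eo and Perdrix~\cite{CP}. Linear programming bounds for codes give smaller constants (see, \textit{e.g.}, \cite{Rains}), which are still far above $\lambda_0$. We do not improve these bounds, and we do not decide whether $f(n)=(\lambda_0+o(1))n$. Remark~\ref{rem:two} says what Theorem~\ref{thm:3} lacks for that.

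The closest analogue of Theorem~\ref{thm:1} is due to Hao, Huang, Livshyts and Tikhomirov~\cite{HHLT}. They compared moments to find the distribution of the minimum distance of a \emph{uniformly} random linear code, with superpolynomially small error. Yuan and Zhu~\cite{YZ} and Saglam~\cite{Sag} used the fact that a small linear number of low-weight words of a uniformly random code are typically linearly independent. The main additional difficulty here is that our matrix has biased entries and is symmetric. We overcome it by adapting to alternating matrices the argument of Kalachev and Panteleev~\cite{KP} for product expansion of random codes; see also~\cite{DHLV}.

From now on we identify subsets of $V$ with vectors in $\F^V$, so that $+$ is symmetric difference and $\F^K$ is the space of subsets of $K$. If $\Gamma$ is the adjacency matrix of $G$, then $w(x)=|x\cup\Gamma x|$. Logarithms are natural unless a base is shown, $n$ is large, and $c$ denotes positive constants that may change from line to line. We often use Hoeffding's inequality: a sum of at most $m$ independent variables in $[0,1]$, or a hypergeometric variable with sample size $m$, deviates from its mean by $t$ in a given direction with probability at most $e^{-2t^2/m}$. For this, the Chernoff and Bernstein bounds, and the method of moments, see~\cite{JLR}.

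\section{Random Graphs and Sets of Linear Size}\label{sec:lin}
Fix $\eta=10^{-6}$. Call $z\subseteq V$ \emph{small} if $0<|z|\le3\eta n$. There are at most $(e/(3\eta))^{3\eta n}\le e^{n/20000}$ small sets. Let
$$\cA=\{x\subseteq V:0.12n\le|x|\le0.13n\},\qquad f_*=\min_{x\in\cA}w(x).$$
In this section we prove the following result.

\begin{thm}\label{thm:key}
Let $G$ be $\tau$-random with $\tau n\ge\eta^{-2}\log n$, and suppose that
\begin{equation}\label{eq:hyp}
E(w(z))\ge0.08n\quad\text{for every small set }z.
\end{equation}
Then $|\Pr(f_*>k)-e^{-\mu_k}|\le e^{-c\tau n}$ for all $k$, where $c>0$ is absolute.
\end{thm}

Put $R=\lfloor\eta^2\tau n/4\rfloor$. We first show that on most subspaces of dimension at most $R$ the map $\Gamma$ behaves as it does in $G_{n,1/2}$. We then run inclusion--exclusion over families that span such subspaces, and bound the error caused by leaving out all other families.

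\subsection{Comparison with $p=1/2$}
In a $\tau$-random graph, the number $X$ of edges among $m$ given pairs satisfies $|E((-1)^X)|\le e^{-2\tau m}$. Here is a first consequence. Let $U\subseteq\F^V$ be a subspace of dimension $r$, each non-zero member of which meets a set $J$ in at least $s$ vertices. Let $v\notin J$, and condition on all pairs except those between $v$ and $J$. By Fourier inversion, the functional $u\mapsto(\Gamma u)_v$ on $U$ equals any given functional with probability at most
\begin{equation}\label{eq:row}
2^{-r}+e^{-2\tau s}.
\end{equation}

To treat all vertices at once we need a stronger assumption on $U$, modelled on property $(*)$ of~\cite{KP}. An \emph{$(\alpha,j)$-frame} is a subspace $\F^K+\langle z_1,\dots,z_j\rangle$, where each of $K,z_1,\dots,z_j$ has at most $\alpha n$ elements. Call $U$ \emph{spread} if $\dim(U\cap W)<j$ for every $j\ge1$ and every $(\eta,2j)$-frame $W$. Call it \emph{well spread} if the same holds for every $(4\eta,4j)$-frame. A well spread subspace is spread.

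\begin{clm}\label{clm:fourier}
Let $V'\subseteq V$, let $\Gamma'$ be the adjacency matrix of $G[V']$, and let $U\subseteq\F^{V'}$ be spread and of dimension $r\le R$. The map $\Gamma'|_U:U\to\F^{V'}$ has $2^d$ possible values, where $d=r|V'|-\binom{r+1}2$. Each has probability $(1\pm e^{-\eta\tau n/3})2^{-d}$.
\end{clm}

\begin{proof}
The linear functionals of $\Gamma'|_U$ are spanned by the functions $z^T\Gamma'u$ with $u\in U$, $z\in\F^{V'}$. So they are the functions $\sum_{v<v'}M_{vv'}\Gamma'_{vv'}$, where $M$ lies in the span $D$ of the alternating matrices $uz^T+zu^T$. Extending a basis of $U$ to one of $\F^{V'}$ shows that $\dim D=\binom{|V'|}2-\binom{|V'|-r}2=d$. This proves the first assertion, for any subspace $U$.

View each $M\in D$ as a graph with $e(M)$ edges. By Fourier inversion it suffices to show that
\begin{equation}\label{eq:enum}
\sum_{M\in D\setminus\{0\}}e^{-2\tau e(M)}\le e^{-\eta\tau n/3}.
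\end{equation}
Fix $K\subseteq V'$ with $|K|=h$. We claim that at most $2^{rh/\eta}$ graphs $M\in D$ have $K$ as their set of vertices of degree greater than $\eta n$. If $h>\eta n$, this follows from $|D|\le2^{rn}$. So let $h\le\eta n$, and let $M$ be such a graph. Put $L=V'\setminus K$, let $U_L$ be the projection of $U$ to $\F^L$, and let $N$ be the orthogonal complement of $U_L$ in $\F^L$. The bilinear form $M$ vanishes on $U^\perp\times U^\perp$, and $N\subseteq U^\perp$.

Suppose that $M[L]$ has rank $2j>0$, and let $W_0$ be its row space. The subspace $N+\ker M[L]$ is totally isotropic for $M[L]$, so it has codimension at least $j$ in $\F^L$. Its orthogonal complement $U_L\cap W_0$ therefore has dimension at least $j$, and so does $U\cap(\F^K+W_0)$. But $W_0$ is spanned by $2j$ rows of size at most $\eta n$, and $U$ is spread. This contradiction shows that $M[L]=0$.

Since $U\cap\F^K=\{0\}$, for each $v\in K$ we can fix $\psi_v\in U^\perp$ with $\psi_v\cap K=\{v\}$. The equations $\psi_v^TM\psi=0$ for $\psi\in N$ say that row $v$ of $M$, restricted to $L$, lies in $U_L$. This leaves at most $2^{rh}$ choices for the edges between $K$ and $L$. The equations $\psi_v^TM\psi_{v'}=0$ then determine $M[K]$. This proves the claimed count, and shows that $h=0$ only for $M=0$.

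Finally $e(M)\ge h\eta n/2$, so the sum in \eqref{eq:enum} is at most $\sum_{h\ge1}(n2^{r/\eta}e^{-\eta\tau n})^h$. The ratio of this series is at most $e^{-\eta\tau n/2}$, and \eqref{eq:enum} follows.
\end{proof}

\subsection{Good Families}
Assume for now that $0.188n\le k\le0.19n$. Let $\vp(x)=2^{-n}|\{y:|x\cup y|\le k\}|$. For $x\ne0$ this is the probability that $w(x)\le k$ in $G_{n,1/2}$. Clearly $\sum_x\vp(x)=\mu_k$. For a uniformly random pair $(x,y)$ with $|x\cup y|\le k$, the size $t=|x\cup y|$ is at least $0.187n$ except with exponentially small probability. Given $t$, the size of $x$ is $Bin(t,2/3)$. Hence
\begin{equation}\label{eq:mu}
\mu:=\sum_{x\in\cA}\vp(x)=(1-O(e^{-cn}))\mu_k.
\end{equation}

Call a family $T=\{x_1,\dots,x_r\}\subseteq\cA$ \emph{good} if:
\begin{enumerate}[(a)]
\item for each $i$, the vectors $x_1\cap x_i,\dots,x_r\cap x_i$ are linearly independent;
\item the span of $T$ is well spread;
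\item every sum of two or more distinct members of $T$ has size at least $0.2n$;
\item $E|\Gamma z\setminus(x\cup z)|\ge0.06n$ for every $x\in T$ and every small $z$.
\end{enumerate}
Subfamilies of good families are good. We write $\vp(T)=\prod_{x\in T}\vp(x)$.

\begin{clm}\label{clm:good}
Let $r\le R$, and choose $x_1,\dots,x_r\in\cA$ independently with distribution $\vp/\mu$. With probability at least $1-e^{-\eta n}$ they are distinct and form a good family.
\end{clm}

\begin{proof}
Condition on the sizes, so that each $x_i$ is a uniform set of some size $a_i$. At the cost of a factor $n+1$ in probability, we may replace $x_i$ by a set containing each vertex independently with probability $a_i/n\in[0.12,0.13]$.

A linear relation violating (a) involves some $j\ne i$, and it determines $x_j\cap x_i$ from the other sets. So (a), which implies distinctness, fails with probability at most $r2^r(n+1)0.88^{0.12n}$.

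For (b), let $W$ be one of the at most $2^{jn/100}$ different $(4\eta,4j)$-frames, where $j\le r$. If the span meets $W$ in dimension at least $j$, then $x_i\in W+\langle x_1,\dots,x_{i-1}\rangle$ for at least $j$ indices $i$. These spaces have at most $2^{4\eta n+5r}$ elements, and $\binom n{a_i}\ge2^{n/2}$. So (b) fails with probability at most $\sum_{j\ge1}(r2^{n/100+4\eta n+5r-n/2})^j$.

For (c), fix a sum and condition on all but two of its terms. After the replacement, each vertex lies in the sum independently with probability at least $0.21$. So (c) fails with probability at most $2^r(n+1)^2e^{-n/5000}$.

For (d), fix $i$ and $z$. After the replacement, $\sum_{v\notin x_i\cup z}\Pr(v\in\Gamma z)$ is a sum of independent variables in $[0,1]$. By \eqref{eq:hyp} its mean is at least $0.87(0.08-3\eta)n>0.069n$. So (d) fails with probability at most $r(n+1)e^{n/20000-n/7000}$.
\end{proof}

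We need two facts about $G_{n,1/2}$. Let $U$ have dimension $r$ and let $x\notin U$. Given $\Gamma|_U$, the vector $y=\Gamma x$ satisfies the $r+1$ independent equations expressing $y\cdot x=0$ and $y\cdot u=x\cdot\Gamma u$ for $u\in U$. By the dimension count in Claim~\ref{clm:fourier}, it is uniform over their solutions. Thus
\begin{equation}\label{eq:crude}
\Pr(w(x)\le k\mid\Gamma|_U)\le2^{r+1}\vp(x)\qquad\text{in }G_{n,1/2}.
\end{equation}
If $x$ and a basis of $U$ remain independent after intersection with $x$, then every value of $y\setminus x$ extends to the same number of solutions. Using (a) and induction on $|T|$, we obtain:
\begin{equation}\label{eq:indep}
\text{in $G_{n,1/2}$, for good $T$, the sets $\Gamma x\setminus x\subseteq V\setminus x$, $x\in T$, are independent and uniform.}
\end{equation}

Return to the $\tau$-random graph $G$, and let $S=\{x\in\cA:w(x)\le k\}$. The next claim shows that members of $S$ do not cluster.

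\begin{clm}\label{clm:near}
Let $T$ be good with $|T|=r\le R$, let $x\in T$, and let $z$ be small. Then
$$\Pr(T\subseteq S\text{ and }x+z\in S)\le4e^{-n/5000}\vp(T).$$
\end{clm}

\begin{proof}
Let $U$ be the span of $T$. By (b), each non-zero $u\in U$ has $|u\setminus z|\ge\eta n$. A random choice with density $0.004$ gives a set $J\subseteq V\setminus z$ with $|J|\le0.005n$ that meets each such $u$ in at least $\eta n/1000$ vertices.

Expose all pairs that meet $z$, except those between $z$ and $J$. We show that, whatever the outcome, each value of $\Gamma|_U$ has at most twice its probability in $G_{n,1/2}$. First reveal the pairs between $z$ and $J$. By \eqref{eq:row}, the coordinates of $\Gamma|_U$ in $z$ are as prescribed with probability at most
$$\left(2^{-r}+e^{-\eta\tau n/500}\right)^{|z|}=(1+o(1))2^{-r|z|}.$$
The other coordinates then prescribe the adjacency matrix of $G-z$ on the projection $U'$ of $U$ to $V\setminus z$. The space $U'$ has dimension $r$. It is spread, because adding $\F^z$ to an $(\eta,2j)$-frame gives a $(4\eta,4j)$-frame. By Claim~\ref{clm:fourier} this second requirement has probability at most $(1+o(1))2^{-r(n-|z|)+\binom{r+1}2}$. The product of the two bounds is as asserted.

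The exposed pairs determine $b=\Gamma z\setminus(x\cup z\cup J)$. By (d), $E|b|\ge0.055n$, so $\Pr(|b|<0.045n)\le e^{-n/5000}$. By \eqref{eq:indep}, outcomes with $|b|<0.045n$ contribute at most $2e^{-n/5000}\vp(T)$.

Now fix $b$ with $|b|\ge0.045n$. Put $y=\Gamma x\setminus x$ and $\ell=k-|x|\le0.07n$. Outside $x\cup z\cup J$ the set $\Gamma(x+z)$ agrees with $y+b$. Hence $x+z\in S$ implies
\begin{equation}\label{eq:yb}
|y+b|\le\ell+2|z|+|J|\le\ell+0.006n.
\end{equation}
Let $y$ be uniform among the subsets of $V\setminus x$ of size at most $\ell$. Consecutive binomial coefficients in this range differ by a factor of at least $10$, so $|y|<\ell-0.005n$ has probability at most $2\cdot10^{-0.005n}$. The density of $y$ in $V\setminus x$ is below $0.09$, so $|y\cap b|>|b|/4$ has probability at most $e^{-2(0.16)^2|b|}\le e^{-n/500}$. If neither happens, then $|y+b|\ge\ell-0.005n+|b|/2$, and \eqref{eq:yb} fails. By \eqref{eq:indep}, these outcomes contribute at most $2e^{-n/1000}\vp(T)$.
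\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
Let $k^*$ be the largest integer with $\mu_{k^*}\le R/10$. Then $k^*=\lambda_0n+O(\log n)$ and $\mu_{k^*}\ge R/140$. Also $\mu_{\lceil0.188n\rceil}\le e^{-cn}$. Both $\Pr(f_*>k)$ and $e^{-\mu_k}$ decrease in $k$, so it is enough to treat $0.188n\le k\le k^*$.

Let $X_r$ be the number of good $r$-element subfamilies of $S$. Let $Y$ be the number of pairs $(T,x)$ such that $T\subseteq S$ is good, $|T|<R$, $x\in S\setminus T$, and $T\cup\{x\}$ is not good. Then
\begin{equation}\label{eq:sieve}
\left|\mathbf 1_{S=\emptyset}-\sum_{r=0}^R(-1)^rX_r\right|\le X_R+Y.
\end{equation}
This is clear if $S$ is empty. Otherwise fix $x\in S$, and cancel each good family containing $x$ against the family obtained by deleting $x$. A family $T$ is left over only if $|T|=R$ or $(T,x)$ is counted by $Y$.

By Claim~\ref{clm:fourier} and \eqref{eq:indep}, a good family $T$ with $|T|\le R$ lies in $S$ with probability $(1\pm e^{-\eta\tau n/3})\vp(T)$. Claim~\ref{clm:good} then gives
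$$E(X_r)=(1\pm2e^{-\eta\tau n/3})\frac{\mu^r}{r!}\qquad(r\le R).$$

To bound $E(Y)$, let $U$ be the span of a good family $T$, with $r=|T|<R$. Suppose first that $x$ is at distance more than $3\eta n$ from $U$. Then $U+\langle x\rangle$ is spread. Indeed, an $(\eta,2)$-frame consists of sets of size at most $3\eta n$, so it meets this space only in $0$. For $j\ge2$, an $(\eta,2j)$-frame is a $(4\eta,4(j-1))$-frame, so it meets $U$ in dimension less than $j-1$. Now Claim~\ref{clm:fourier}, \eqref{eq:crude} and \eqref{eq:indep} give
$$\Pr(T\cup\{x\}\subseteq S)\le2^{r+2}\vp(T)\vp(x).$$
We only sum over pairs for which $T\cup\{x\}$ is not good. By Claim~\ref{clm:good}, their contribution for a given $r$ is at most $2^{r+2}e^{-\eta n}\mu^{r+1}/r!$.

Suppose next that $x\in\cA\setminus T$ is within distance $3\eta n$ of $U$. By (c), $x$ is the sum of a member of $T$ and a small set. By Claim~\ref{clm:near}, these pairs contribute at most $4re^{n/20000-n/5000}\mu^r/r!$. Since $\mu\le R/10$ and $R\le\eta^2n$, summing over $r$ gives $E(Y)\le e^{-\eta n/2}$.

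Taking expectations in \eqref{eq:sieve}, and using $\mu^R/R!\le(e/10)^R$, we get
$$|\Pr(S=\emptyset)-e^{-\mu}|\le2e^{\mu-\eta\tau n/3}+3\frac{\mu^R}{R!}+e^{-\eta n/2}\le e^{-c\tau n}.$$
By \eqref{eq:mu} we may replace $\mu$ by $\mu_k$. \qed

\section{Random Graphs for Arbitrary $p$}
Let $G=G_{n,p}$ and $g=\min(f_1,f_2)$. We will use the normal approximation \cite[Chapter~VII]{Fel}: uniformly for $s$ bounded away from $0$ and $1$ and for $|t|\le\log^2m$,
\begin{equation}\label{eq:normal}
\Pr\left(Bin(m,s)\le ms+t\sqrt{ms(1-s)}\right)=(1+o(1))\Phi(t).
\end{equation}
We start with the laws of $f_1$ and $f_2$. The first is classical; see~\cite[Chapter~3]{Bol}.

\begin{clm}\label{clm:local}
Let $i\in\{1,2\}$ and let $p$ be bounded away from $0$ and $1$. Then, uniformly in $k$,
$$\Pr(f_i>k)=e^{-\nu_i(k)}+o(1)\qquad\text{and}\qquad\Pr(|f_i-k|\le2n^{1/3})=o(1).$$
For $i=1$ the first formula also holds when $p\to0$.
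\end{clm}

\begin{proof}
Suppose that $p\to0$, and let $s=\nu_1(k)/n$. The probability that $r$ given vertices all have weight at most $k$ is at least $s^r$, by Harris's inequality. Ignoring the pairs among them shows that it is at most $(s/(1-p)^r)^r$. So the $r$-th factorial moment of the number of such vertices is $(1+o(1))\nu_1(k)^r$. The method of moments, or Chebyshev's inequality if $\nu_1(k)\to\infty$, gives the result.

Now let $p$ be bounded away from $0$ and $1$. If $\nu_i(k)=\Theta(1)$, then by \eqref{eq:normal} a change of $O(n^{1/3})$ in $k$, or in the number of trials, multiplies the binomial tail by $1+o(1)$. So the second formula follows from the first. Also every $\nu\in(0,\infty)$ is the limit of $\nu_i(k)$ for some $k=k(n)$, and by monotonicity we need only treat such $k$.

When we consider a bounded number of vertices, we may ignore the pairs among them. This changes degrees and weights by $O(1)$, which affects none of our estimates, and it makes the neighborhoods independent. For $i=1$ it follows at once that the factorial moments tend to $\nu^r$.

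For $i=2$ we first truncate the degrees. Put $\theta=|1-2p|$, $\Lambda=\sqrt{p(1-p)n\log n}$ and $D_u=|d(u)-pn|/\Lambda$. By \eqref{eq:normal},
$$k=p(2)n-\left(2\sqrt{1+\theta^2}+o(1)\right)\Lambda.$$
Given the edges at $u$, the variable $w(\{u,v\})-2$ is a sum of $n-2$ independent indicators of variance $p(1-p)$. Its mean is at least $p(2)n-\theta D_u\Lambda-O(1)$. Let $h(s)=2\sqrt{1+\theta^2}-\theta s$. For $0\le s\le2.5$, Bernstein's inequality gives $\Pr(D_u\ge s)\le n^{-s^2/2+o(1)}$ and
\begin{equation}\label{eq:cond}
\Pr(w(\{u,v\})\le k\mid N(u))\le n^{-h(s)^2/2+o(1)}\qquad\text{if }D_u\le s.
\end{equation}
As $\theta$ is bounded away from $1$, the quantity
$$s^2+h(s)^2=4+\left(s\sqrt{1+\theta^2}-2\theta\right)^2$$
is at least $4+c$ for $s\ge\sqrt2$, and also $h(\sqrt2)\ge\sqrt2+c$. Cutting $[\sqrt2,2.5]$ into short intervals, and using $\Pr(D_u\ge2.5)\le n^{-3}$, we get
$$\Pr(w(\{u,v\})\le k,\ D_u>\sqrt2)\le n^{-2-c}.$$

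So it is enough to count the edges of the graph $Z$ formed by the pairs $\{u,v\}$ with weight at most $k$ and $D_u,D_v\le\sqrt2$. A given matching with $r$ edges lies in $Z$ with probability $(1+o(1))(\nu/\binom n2)^r$. For a connected graph on $t\ge3$ vertices, expose the neighborhoods along a spanning tree and use \eqref{eq:cond} with $s=\sqrt2$. This bounds its probability by $O(n^{-2})n^{-(1+c)(t-2)}=o(n^{-t})$. The bounds for different components multiply. Hence only matchings contribute to the limit of the $r$-th factorial moment of $e(Z)$, and this limit is $\nu^r$.
\end{proof}

\subsection{$0.1\le p\le0.9$}\label{sec:mid}
Here $G$ is $0.1$-random, and $p(a)\ge0.1$ for all $a\ge1$, so \eqref{eq:hyp} holds. Thus Theorem~\ref{thm:key} applies. Let $k_1=\lambda_0n+O(\log n)$ be the least integer with $\mu_{k_1}\ge n$. Then $\Pr(f_*>k_1)\le e^{-cn}$.

For $a\ge3$ we have $p(a)\ge0.244$, so a small set with at least three elements has weight at most $k_1$ with probability at most $e^{-n/200}$. For $a>3\eta n$ we have $p(a)=1/2+O(e^{-cn})$, so an $a$-set $x$ has weight at most $k_1$ with probability at most $2\vp(x)$, where $\vp$ is defined with $k=k_1$. Summing over $x\notin\cA$ with the help of \eqref{eq:mu}, we obtain
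\begin{equation}\label{eq:three}
\Pr(f\ne\min(g,f_*))\le e^{-cn}.
\end{equation}

If $\lambda_0+\eps\le p\le p_0-\eps$, then $p(1)$ and $p(2)$ exceed $\lambda_0$ by a constant depending on $\eps$. Hence $\Pr(g\le k_1)\le e^{-cn}$, and so $\Pr(f\ne f_*)\le e^{-cn}$. This proves Theorem~\ref{thm:1}.

For Theorem~\ref{thm:2}(i) we show that $g$ and $f_*$ are asymptotically independent. Generate $G$ by taking a copy $G_0$ of $G_{n,p}$ and resampling each pair independently with probability $n^{-3/4}$. Given $G_0$, the graph $G$ is $\tau$-random with $\tau=0.1n^{-3/4}$. By Hoeffding's inequality, a.a.s.\ all small sets have weight at least $0.09n$ in $G$. So a.a.s.\ this event has conditional probability at least $0.9$ given $G_0$, and then \eqref{eq:hyp} holds conditionally. For such $G_0$, Theorem~\ref{thm:key} gives
$$\Pr(f_*(G)>k\mid G_0)=e^{-\mu_k}+o(1).$$
A.a.s.\ each vertex is in at most $2n^{1/4}$ resampled pairs, so that $|g(G)-g(G_0)|\le n^{1/3}$. By Claim~\ref{clm:local}, the events $g(G)>k$ and $g(G_0)>k$ differ by an event of probability $o(1)$. With \eqref{eq:three} this yields
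$$\Pr(f(G)>k)=\Pr(g(G_0)>k,\ f_*(G)>k)+o(1)=e^{-\mu_k}\Pr(g>k)+o(1).$$

\subsection{$p<0.1$ or $p>0.9$}\label{sec:ends}
Let $q=\min(p,1-p)$. We show that a.a.s.\ $f=g\le0.184n$, and that $f=f_1$ if $p=q$. Since $\mu_k=o(1)$ for $k\le0.184n$, this completes the proof of Theorem~\ref{thm:2}(i). The first case below follows the first moment argument of~\cite{BDFP}.

\subsubsection{$nq\ge200\log n$}
Put $\ell=2.04q(1-q)n\le0.184n$. A.a.s.\ $f_2\le\ell$. The weight of an $a$-set stochastically dominates $Bin(n,q(a))$, where $q(a)=(1-(1-2q)^a)/2\ge0.43\min(aq,1)$. For $a\ge3$ we have $q(a)\ge q(3)\ge2.7q(1-q)$, so $\ell\le0.76nq(a)$. By Chernoff's bound, the weight is at most $\ell$ with probability at most
$$e^{-n\min(aq,1)/100}\le n^{-2a}+e^{-n/100}.$$
The sum over small sets with $a\ge3$ is $o(1)$. A set with $a>3\eta n$ can have weight at most $\ell$ only if $q\ge\eta$. Then $p(a)=1/2+O(e^{-cn})$, and these sets contribute at most $2\mu_{\lfloor\ell\rfloor}=o(1)$. So a.a.s.\ $f=g$.

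If $p=q$, then a.a.s.\ $f_1\le1.05nq$. As $p(2)\ge1.8q$, a given pair has such a low weight with probability at most $e^{-0.15nq}\le n^{-30}$. So a.a.s.\ $f=f_1$.

\subsubsection{$nq<200\log n$}
Let $F$ be $G$ if $p=q$, and the complement of $G$ otherwise. If $nq\le0.9\log n$, then a.a.s.\ $F$ has two isolated vertices. Then $f_2=2$, and $f_1=1$ if $p=q$, and we are done. For $nq>0.9\log n$, the graph $F$ a.a.s.\ has the following properties.
\begin{itemize}
\item All degrees are at most $\log^{3/2}n$.
\item Any $s\le\log^4n$ vertices span at most $1.5s$ edges. (The expected number of exceptions is at most $\sum_s(n(sq)^{1.5})^s=o(1)$.)
\item Vertices of degree at most $204$ are at mutual distance at least $3$. (The expected number of exceptions is at most $n^2(q+nq^2)n^{-1.8+o(1)}=o(1)$.)
\end{itemize}
The first property gives $f_2<\log^2n$, so only sets $A$ with $|A|\le\log^2n$ matter. If $F$ is the complement of $G$, then $w(A)=n-o(n)$ when $|A|$ is odd, and $w(A)$ equals the weight $w_F(A)$ in $F$ when $|A|$ is even. It is therefore enough to prove that $w_F(A)\ge f_i(F)$ whenever $i\in\{1,2\}$ and $i<|A|\le\log^2n$.

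We work in $F$. Let $B$ be the set of vertices outside $A$ with at least two neighbors in $A$. From $e(A)+e(A,B)\le1.5(|A|+|B|)$ and $2|B|\le e(A,B)$ we get $2e(A)+e(A,B)\le6|A|$. Counting the vertices outside $A$ with exactly one neighbor in $A$ gives
\begin{equation}\label{eq:deg}
w_F(A)\ge\sum_{v\in A}(d(v)-5).
\end{equation}
Let $d_1\le d_2\le\cdots$ be the degrees of the vertices of $A$, and put $s=\sum_{j\le i}(d_j+1)$. Then $s\ge f_i(F)$. If $d_{i+1}\ge17$, then \eqref{eq:deg} gives $w_F(A)\ge s-6i+12\ge s$. Otherwise $s\le34$, and we may assume that $w_F(A)\le34$. Then $|A|\le34$, and by \eqref{eq:deg} all the $d_j$ are at most $204$. So the closed neighborhoods of the vertices of $A$ are disjoint, and $w_F(A)=\sum_j(d_j+1)\ge s$.

\subsection{The Transition Windows}
It remains to prove parts (ii) and (iii) of Theorem~\ref{thm:2}. By passing to subsequences we may assume that $p$ converges and stays in one of the ranges below.

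Suppose that $0.3\le p\le0.7$. Then a.a.s.\ $g>0.2n>f$, and both sides of (iii) tend to $0$. Part (ii) follows from (i), since $\nu_i(k)=o(1)$ for $k\le0.2n$ and $\mu_k\to\infty$ for larger $k$.

For all other $p$, Hoeffding's inequality and Section~\ref{sec:ends} show that a.a.s.\ $g=f_i$. So (ii) follows from (i) and Claim~\ref{clm:local}. If $p<0.1$ or $p>0.9$, both sides of (iii) tend to $1$. Otherwise a.a.s.\ $f=\min(f_i,f_*)$ and $|f_*-\lambda_0n|\le n^{1/3}$, and Claim~\ref{clm:local} gives
$$\Pr(f=f_i)=\Pr(f_i\le\lambda_0n)+o(1)=1-e^{-\nu_i(\lfloor\lambda_0n\rfloor)}+o(1).$$
If $|p(i)-\lambda_0|\le n^{-1/2}\log n$, then by \eqref{eq:normal} the ratio of $\nu_i(\lfloor\lambda_0n\rfloor)$ to $\binom ni\Phi((\lambda_0-p(i))/\sigma)$ tends to $1$. Outside this range they both tend to $0$ or both tend to infinity. This proves (iii). \qed

\begin{rem}\label{rem:one}
Let $1-p=(\log n)/n$. By \eqref{eq:deg} and the third property of $F$, a.a.s.\ $f\le2$ exactly when $F$ has at least two isolated vertices. Their number is asymptotically Poisson with mean $1$, so $\Pr(f>2)\to2/e$. But $\nu_2(2)\to1/2$, so the formula in Theorem~\ref{thm:2}(ii) fails for this $p$.
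\end{rem}

\section{General Graphs}
We now prove Theorem~\ref{thm:3}. If \eqref{eq:hyp} holds, part (i) follows from Theorem~\ref{thm:key}, since $f\le f_*$. If not, some non-empty set has expected weight below $0.08n$. Hoeffding's inequality then gives $\Pr(f>k)\le e^{-cn}$ for $k\ge0.188n$. For smaller $k$ the bound in (i) is trivial, because $e^{-\mu_k}\ge1-e^{-cn}$.

For part (ii) we use a covering argument. Let
$$\mathcal B=\{(x,y):|x\cup y|\le\lambda_0n\},\qquad Q(G)=\{\Gamma x+y:(x,y)\in\mathcal B\}.$$
By the definition of $\lambda_0$ we have $|\mathcal B|=2^{n-o(n)}$.

\begin{clm}\label{clm:cover}
For every $\gamma\in(0,1)$ there are $c,C>0$ such that a $\tau$-random graph with $\tau n\ge C$ satisfies $\Pr(|Q(G)|<2^{(1-\gamma)n})\le e^{-c\tau n^2}$.
\end{clm}

\begin{proof}
Choose $\kappa\in(0,1/2)$ with $H(\kappa)\le\gamma/4$. Let $r=\lfloor\rho\tau n\rfloor$, where $\rho>0$ is small in terms of $\gamma$ and $\kappa$, and take $C$ so large that $r\ge8/\gamma$. For $i\le r$, let $(z_i,b_i)$ be the sum of two uniform elements of $\mathcal B$, all choices being independent of each other and of $G$. Let $\mathcal E$ be the event that, for every $i$, we have $\Gamma z_i=b_i$ and $z_i$ is at distance more than $\kappa n$ from $\langle z_1,\dots,z_{i-1}\rangle$. We estimate $\Pr(\mathcal E)$ in two ways.

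First fix $G$ with $|Q(G)|<2^{(1-\gamma)n}$, and fix the first $i-1$ samples. By the Cauchy--Schwarz inequality, $\Pr(\Gamma z_i=b_i)\ge1/|Q(G)|$. The distance condition excludes at most $2^{\gamma n/2}$ pairs $(z,\Gamma z)$, each of probability at most $1/|\mathcal B|$. Hence
$$\Pr(\mathcal E\mid G)\ge\left(2^{-(1-\gamma)n-1}\right)^r.$$

Next fix samples that satisfy the distance condition. Every non-empty sum of the $z_i$ has size more than $\kappa n$. A random choice with density $\gamma/8$ gives a set $J$ with $|J|\le\gamma n/4$ that meets each of these sums in at least $\gamma\kappa n/16$ vertices. Condition on all pairs except those between $J$ and $V\setminus J$. By \eqref{eq:row}, the $r$ equations $\Gamma z_i=b_i$ hold at a vertex $v\notin J$ with probability at most $2^{1-r}$, independently for different $v$. So $\Pr(\mathcal E)\le2^{-(r-1)(1-\gamma/4)n}$.

Comparing the two estimates, the probability in the claim is at most $2^{r+n-3\gamma rn/4}\le2^{-\gamma rn/2}$.
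\end{proof}

We finish with the standard blowing-up argument. It uses McDiarmid's inequality~\cite{McD}: a function of $m$ independent bits that changes by at most $1$ when one bit changes deviates from its mean by $t$ in a given direction with probability at most $e^{-2t^2/m}$.

Assume that $\eps<1$, and put $\gamma=(\eps/6)^2$. Fix $I\subseteq V$ with $|I|=\lfloor\eps n/2\rfloor$. Let $m=n-|I|$, let $\Gamma'$ be the adjacency matrix of $G-I$, and let $Q=Q(G-I)$. By Claim~\ref{clm:cover}, we may condition on a graph $G-I$ with $|Q|\ge2^{(1-\gamma)m}$. Let $\Delta(b)$ be the Hamming distance from $b\subseteq V\setminus I$ to $Q$. For uniform $b$,
$$2^{-\gamma m}\le\Pr(\Delta=0)\le e^{-2E(\Delta)^2/m},$$
so $E(\Delta)\le\sqrt\gamma\,m$.

If $C$ is large, then $I$ contains at least $c\tau n$ disjoint sets $A$ of size $\lceil\tau^{-1}\log(1/\gamma)\rceil$. The vectors $b_A=\Gamma A\setminus I$ are independent. Each has independent coordinates, equal to $1$ with probability $1/2\pm\gamma$. Coupling with a uniform vector gives $E(\Delta(b_A))\le2\sqrt\gamma\,m$, and hence $\Pr(\Delta(b_A)>3\sqrt\gamma\,m)\le e^{-2\gamma m}$.

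So, except with probability $e^{-c\tau n^2}$, one of the sets $A$ satisfies $b_A=\Gamma'x+y+z$ for some $x,y,z\subseteq V\setminus I$ with $|x\cup y|\le\lambda_0m$ and $|z|\le\eps n/2$. Then $\Gamma(A\cup x)\setminus I=y+z$, and
$$f(G)\le w(A\cup x)\le|I|+|x\cup y|+|z|\le(\lambda_0+\eps)n.$$
This proves Theorem~\ref{thm:3}. \qed

\begin{rem}\label{rem:two}
Flipping one pair changes $f$ by at most $1$. So if the conclusion of Theorem~\ref{thm:3}(ii) held for $\tau=C/n$ with every fixed $C>0$, it would follow that $f(n)=(\lambda_0+o(1))n$. Our proof needs $C$ to be large in terms of $\eps$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BDFP} T. Bohman, A. Dudek, A. Frieze and O. Pikhurko, Flips in graphs, arXiv:0903.2201.
\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.
\bibitem{CP} D. Cattan\'eo and S. Perdrix, Minimum degree up to local complementation: bounds, parameterized complexity, and exact algorithms, arXiv:1503.04702.
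\bibitem{DHLV} I. Dinur, M.-H. Hsieh, T.-C. Lin and T. Vidick, Good quantum LDPC codes with linear time decoders, arXiv:2206.07750.
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.
\bibitem{HHLT} J. Hao, H. Huang, G. Livshyts and K. Tikhomirov, Distribution of the minimum distance of random linear codes, \emph{IEEE Trans. Inform. Theory} 68 (2022), 6388--6401.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JMP} J. Javelle, M. Mhalla and S. Perdrix, On the minimum degree up to local complementation: bounds and complexity, arXiv:1204.4564.
\bibitem{KP} G. Kalachev and P. Panteleev, Two-sided robustly testable codes, arXiv:2206.09973.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.
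\bibitem{Rains} E. M. Rains, New asymptotic bounds for self-dual codes and lattices, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1261--1274.
\bibitem{Sag} M. Saglam, Linear codes exceeding the Gilbert--Varshamov bound, arXiv:2612.08065.
\bibitem{YZ} C. Yuan and R. Zhu, A $\Theta(n)$-multiplicative improvement of the Gilbert--Varshamov bound for linear and quantum codes, arXiv:2611.16447.
\end{thebibliography}

\end{document}
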